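\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{Parabolic Measure on Almost Every Level Set \\ for Nondivergence Equations with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniformly parabolic equations in nondivergence form whose coefficients are only measurable in space and time. We prove that parabolic measure is absolutely continuous on almost every level set of a nondegenerate Lipschitz function, and that the Poisson kernels satisfy a reverse H\"older inequality on average over the levels. This gives a Krylov estimate for the running maximum of a diffusion. Every compact null set of levels can be exceptional.

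\medskip

\noindent{\it MR (2020) Subject Classification}: 35K20; 42B37; 60J60.
\end{abstract}

\section{\bf Introduction}

In this paper we investigate the boundary measures of the parabolic operator
\begin{equation}\label{op}
\cL=\partial_t+A(t,x):D^2 \quad\text{in } \R\times\R^d,\ d\ge1 .
\end{equation}
The matrix $A$ is real, symmetric and measurable, and for some $\mu>0$,
\begin{equation}\label{ell}
\mu I\le A(t,x)\le \mu^{-1}I .
\end{equation}
We write $z=(t,x)$ and $Q(z,r)=(t-r^2,t+r^2)\times B(x,r)$. If $Q=Q(z,r)$, then $\lambda Q=Q(z,\lambda r)$.

By an {\it $\cL$-diffusion} $X$ we mean a weak limit, for all starting points, of the diffusions associated with smooth matrices that satisfy \eqref{ell} and converge to $A$ a.e. Such a process always exists. It is unique if $A$ is continuous \cite{SV}, but not in general \cite{N}. Our results hold for each of them.

Let $\rho:\R^d\to\R$ be Lipschitz with $|\nabla\rho|\le1$. We assume that $\rho$ is nondegenerate in an open set $D\subset\R^d$, in the sense that for some $\kappa\in(0,1]$,
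\begin{equation}\label{slope}
\max_{\overline{B}(x,r)}\rho\ge\rho(x)+\kappa r\quad\text{whenever }\overline{B}(x,r)\subset D .
\end{equation}
Start $X$ at $z_0=(t_0,x_0)$. For $s>\rho(x_0)$, let $\tau_s=\inf\{t\ge t_0:\rho(X_t)\ge s\}$, and let $\omega_s^{z_0}$ be the law of $(\tau_s,X_{\tau_s})$ on $\{\tau_s<\infty\}$. This is the parabolic measure of $\R\times\{\rho<s\}$ with pole $z_0$. Let $\sigma_s$ be the measure $dt\times\mathcal{H}^{d-1}$ on $\R\times\{\rho=s\}$. We are interested in the absolute continuity of $\omega_s^{z_0}$ with respect to $\sigma_s$.

For the Laplace and heat equations in Lipschitz domains, absolute continuity is due to B.~Dahlberg \cite{D} and to E.~Fabes and S.~Salsa \cite{FSa}. For variable coefficients it can fail on a given smooth boundary, even if the coefficients are continuous. See \cite{CFK} for divergence form, \cite{MMS,Wu} for nondivergence form, and \cite{FK} for singular parabolic measures. The published positive results therefore impose further structure. In nondivergence form, C.~Rios \cite{R}, M.~Dindo\v{s}, S.~Petermichl and J.~Pipher \cite{DPP}, and M.~Dindo\v{s} and T.~Wall \cite{DW} treat elliptic operators under Carleson measure conditions on the coefficients. In divergence form one may assume such a condition \cite{KP}, independence of the transversal variable \cite{AEN}, periodicity \cite{KS}, or fast periodic oscillation in each Whitney cube \cite{DGQM}. In the probabilistic literature, densities for first passage times and running maxima are obtained for H\"older continuous or smoother diffusion coefficients; see \cite{FKL,CP}.

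The counterexamples are built around one boundary. This raises the question whether a single operator can be singular on a set of levels of positive measure. We do not know of a published answer for \eqref{op}, even for continuous $A$, $d=1$ and $\rho(x)=x$. We show that this cannot happen, under no assumption other than \eqref{ell}.

\begin{thm}\label{T1}
Assume \eqref{ell} and \eqref{slope}, and fix $z_0$. For a.e.\ $s>\rho(x_0)$, the measure $\omega_s^{z_0}$ and the restriction of $\sigma_s$ to $\operatorname{supp}\omega_s^{z_0}$ are mutually absolutely continuous in $\R\times D$.
\end{thm}

To state the quantitative version, let $M_t=\max_{t_0\le u\le t}\rho(X_u)$ and
\begin{equation}\label{Lam}
\Lambda^{z_0}(E)=\int_{\rho(x_0)}^\infty\omega_s^{z_0}(E)\,ds
=\mathbb{E}_{z_0}\int_{t_0}^\infty \one_E(t,X_t)\,dM_t .
\end{equation}

\begin{thm}\label{T2}
Assume \eqref{ell} and \eqref{slope}. Then $\Lambda^{z_0}$ has a density $K$ in $\R\times D$, and $d\omega_s^{z_0}=K|\nabla\rho|^{-1}d\sigma_s$ there for a.e.\ $s>\rho(x_0)$. There exist $p>1$ and $C$, depending only on $d$, $\mu$ and $\kappa$, such that
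\begin{equation}\label{RH}
\left(\fint_{Q}K^p\right)^{1/p}\le C\fint_{2Q}K\le \frac{C}{r^{d+1}}
\end{equation}
for every cylinder $Q$ of radius $r$ with $2Q\subset\R\times D$. Consequently, if $q=p/(p-1)$ and $f$ is a Borel function vanishing outside $Q$, then
\begin{equation}\label{Kry}
\mathbb{E}_{z_0}\int_{t_0}^\infty|f(t,X_t)|\,dM_t\le C\,r^{1-\frac{d+2}{q}}\|f\|_{L^q(Q)} .
\end{equation}
\end{thm}

For a stationary random medium all levels have the same law, and we obtain an estimate on a fixed boundary.

\begin{thm}\label{T3}
Let $A$ be a random continuous matrix field satisfying \eqref{ell}, whose law is invariant under translations in $x_d$. Let $\Omega=\{x_d>\psi(x')\}$, with $\psi$ Lipschitz. Let $x_0\in\Omega$ and $r=\operatorname{dist}(x_0,\partial\Omega)$. Almost surely the parabolic measure of $\R\times\Omega$ with pole $z_0$ has a density $k$, and for every $N\ge 1$,
\begin{equation}\label{ann}
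\mathbb{E}\int_{Q(z_0,Nr)\cap(\R\times\partial\Omega)}k^p\,d\sigma\le C_N\,r^{-(d+1)(p-1)} .
\end{equation}
Here $p>1$ depends only on $d$, $\mu$ and $\|\nabla\psi\|_\infty$, and $C_N$ depends in addition on $N$.
\end{thm}

The last theorem shows that the exceptional set in Theorem \ref{T1} can have Hausdorff dimension one.

\begin{thm}\label{T4}
Let $Z\subset(0,\infty)$ be a compact set of measure zero, and let $0<\e\le 1/2$. There is a continuous $A$ with $|A-I|\le\e$ such that, for $\rho(x)=x_1$ and $z_0=0$, the law of $\tau_s$ is singular for every $s\in Z$.
\end{thm}

We add three comments.

\begin{remark}
After $\rho$ is multiplied by a constant, condition \eqref{slope} covers the translates of a Lipschitz graph, concentric balls, and the dilates of a domain that is star-shaped with respect to a ball. In these cases $\operatorname{supp}\omega^{z_0}_s=[t_0,\infty)\times\{\rho=s\}$, by Harnack's inequality. It also covers $\rho=-\operatorname{dist}(\cdot,\R^d\setminus D)$, that is, the inner parallel sets of an arbitrary open set $D\ne\R^d$.
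\end{remark}

\begin{remark}
Estimate \eqref{Kry} is the analogue of Krylov's estimate \cite{K}, with $dt$ replaced by the singular measure $dM_t$. By Girsanov's theorem, Theorem \ref{T1} remains true if a bounded measurable drift is added. Projecting onto $x$, one obtains the corresponding statement for the harmonic measure of $A(x):D^2$.
\end{remark}

\begin{remark}
Theorem \ref{T3} uses neither mixing nor ergodicity. It applies, with the same constants, to $A(t/\e^2,x/\e)$ for all $\e>0$.
\end{remark}

Let us outline the proof. On each cube we replace $A$ by its average against a positive adjoint solution $W$, as is done in homogenization \cite{PV}. Since $W$ satisfies a reverse H\"older inequality, the argument of \cite{FKP,Bu} shows that these averages have square summable fluctuations $\beta$ (Section \ref{S3}). This Carleson estimate is relative to the whole space, and Fubini's theorem turns it into an estimate relative to almost every boundary. In Section \ref{S4} we approximate solutions by solutions of the averaged equation, with an error that is {\it linear} in $\beta$. The idea of letting homogenization take the place of a Carleson condition on $A$ appears in \cite{DGQM}, for specially constructed coefficients.

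In Section \ref{S5} we estimate the logarithm of a positive solution, in the spirit of Moser, by an integration by parts of Kenig--Pipher type \cite{KP}. The parabolic Harnack inequality is one-sided, so the logarithm may have arbitrarily large oscillation on a Whitney cylinder. Lemma \ref{big} shows that such oscillations are controlled by moderate ones at larger scales. The outcome is a lower bound for $\Lambda$. In Section \ref{S6} the Markov property and Gehring's lemma convert it into \eqref{RH}, much as in \cite{FS} for Green's function. Theorem \ref{T4} is proved in Section \ref{S7} by a Riesz product construction, a device that goes back to the examples cited above.

We do not determine the best exponent $p$. It would also be interesting to know whether \eqref{slope} is needed for the absolute continuity of $\Lambda$.

\section{\bf Preliminaries}\label{S2}

H\"older seminorms $[\,\cdot\,]_\alpha$ refer to the parabolic metric, whose balls are the cylinders $Q(z,r)$. For a weight $w$ we write $w(E)=\int_Ew$ and $w_E=w(E)/|E|$.

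\subsection{The Krylov--Safonov estimates}

Suppose that $A$ is smooth and $\cL u=0$ in $Q=Q(z,r)$. By \cite{KrS}, $r^\alpha[u]_{\alpha,Q/2}\le C\osc_Qu$. If $u\ge0$, then Harnack's inequality
\begin{equation}\label{Har}
u(t_2,x_2)\le C_\theta\, u(t_1,x_1)
\end{equation}
holds for points of $\frac34Q$ with $t_2-t_1\ge\theta r^2$. The constants depend only on $d$, $\mu$ and $\theta$. The H\"older estimate extends to Lipschitz lateral boundaries.

We use the following standard consequences. Any sequence of smooth approximations of $A$ has a subsequence that defines an $\cL$-diffusion. This process is strong Markov. Its exit distribution from $\R\times V$, for a bounded Lipschitz domain $V$, is the weak limit of those of the approximations.

From now until the end of Section \ref{S5} we assume that $A$ is smooth. No constant depends on this smoothness.

\subsection{Adjoint solutions}

Let $\cL^*w=-\partial_tw+\partial_i\partial_j(A_{ij}w)$. We need the following results of L.~Escauriaza \cite{E}, which extend the elliptic theory of \cite{Ba,FS}. See also \cite[Section 5]{DEK}.

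\begin{thm}\label{Esc}
There is a positive solution of $\cL^*W=0$ in $\R^{1+d}$ such that, for every cylinder $Q$,
\begin{equation}\label{W}
W(2Q)\le C\,W(Q)\quad\text{and}\quad\left(\fint_QW^{\frac{d+1}{d}}\right)^{\frac{d}{d+1}}\le C\fint_QW .
\end{equation}
Let $\widetilde{\cL}k=W^{-1}\cL^*(Wk)$. If $\widetilde{\cL}k=0$ in a cylinder $Q$ of radius $r$, then $r^\alpha[k]_{\alpha,Q/2}\le C\osc_Qk$. The constants $C$ and $\alpha>0$ depend only on $d$ and $\mu$.
\end{thm}

Fix $\alpha\in(0,1)$ smaller than the two H\"older exponents above. By doubling, there is $n_0=n_0(d,\mu)$ such that $W(Q')\ge c(r'/r)^{n_0}W(Q)$ for cylinders $Q'\subset Q$ of radii $r'$ and $r$.

\begin{lemma}\label{sup}
Let $k$ be smooth in the closure of $Q=Q(z,r)$, with $|\widetilde{\cL}k|\le Nr^{-2}|k|+F$ for constants $N$ and $F$. Then
\[
\sup_{Q/2}|k|+r^\alpha[k]_{\alpha,Q/2}\le C_N\left\{\frac1{W(Q)}\int_Q|k|W+r^2F\right\}.
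\]
The same holds with $\cL$ and $1$ in place of $\widetilde{\cL}$ and $W$.
\end{lemma}

\begin{proof}
Assume $r=1$. The operator $\widetilde{\cL}$ has no term of order zero, and $\widetilde{\cL}t=-1$. On a cylinder $Q'\subset Q$ of radius $r'$, the function $k$ therefore differs from a solution of the homogeneous equation by at most $Cr'^2\sup_{Q'}|\widetilde{\cL}k|$. The usual iteration gives
\begin{equation}\label{Hol}
r'^\alpha[k]_{\alpha,Q'/2}\le C_N\big\{\sup\nolimits_{Q'}|k|+F\big\}.
\end{equation}
Let $\ell$ be the parabolic distance to the complement of $Q$. Let $z_1$ maximize $\ell^{n_0}|k|$, and put $\ell_1=\ell(z_1)$. Then $|k|\le2^{n_0}|k(z_1)|$ on $Q(z_1,\ell_1/2)$. By \eqref{Hol}, either $|k(z_1)|\le F$, or $|k|\ge|k(z_1)|/2$ on $Q(z_1,c\ell_1)$. The $W$-measure of this cylinder is at least $c\ell_1^{n_0}W(Q)$. In both cases $\ell^{n_0}|k|$ is bounded by the right-hand side of the desired estimate. Another use of \eqref{Hol} finishes the proof. The argument for $\cL$ is identical.
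\end{proof}

\section{\bf A Carleson estimate for the averaged coefficients}\label{S3}

A parabolic cube $P$ of side $\ell(P)$ is the product of an interval of length $\ell(P)^2$ and a cube of side $\ell(P)$. Fix finitely many shifted dyadic grids of parabolic cubes, such that every cylinder of radius $r$ lies in a cube of one of the grids with side at most $Cr$. The word ``cube'' refers to these grids, and a sum over $P\subset R$ runs over the dyadic descendants of $R$, including $R$.

Consider the weights $w=W$ and $w=(A\xi\cdot\xi)W$, where $\xi=e_i+e_j$ and $1\le i\le j\le d$. All are comparable to $W$, so they satisfy \eqref{W}, on cubes as well as on cylinders. Define
\[
\beta_w(P)=\frac1{w(P)}\sup\left\{\Big|\int_P(w-w_P)\varphi\Big|:\ [\varphi]_{\alpha,P}\le\ell(P)^{-\alpha}\right\},
\]
and put $\beta(P)=\sum_w\beta_w(P)$ and $A_P=(AW)_P/W_P$. Then $\beta(P)\le C$, and $A_P$ satisfies \eqref{ell}. Since $(A-A_P)W=AW-(AW)_P-A_P(W-W_P)$, polarization gives
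\begin{equation}\label{weak}
\Big|\int_P(W-W_P)\varphi\Big|+\Big|\int_P(A-A_P)W\varphi\Big|\le C\beta(P)W(P)\,\ell(P)^\alpha[\varphi]_{\alpha,P}.
\end{equation}

\begin{lemma}\label{Car}
For every cube $R$, $\ \sum_{P\subset R}\beta(P)^2|P|\le C|R|$, where $C$ depends only on $d$ and $\mu$.
\end{lemma}

\begin{proof}
Fix one of the weights $w$. Let $b_P=\max|w_{P'}/w_P-1|$, where $P'$ runs over the children of $P$. Since $w_{P'}\le Cw_P$, the convexity of $u\log u$ gives
\[
c\,b_P^2\,w(P)\le\sum_{P'}w(P')\log w_{P'}-w(P)\log w_P .
\]
Summing over $P$ and using \eqref{W}, we obtain
\begin{equation}\label{Buck}
\sum_{P\subset R}b_P^2\,w(P)\le C\int_Rw\log(w/w_R)\le Cw(R).
\end{equation}
Now expand $w-w_P$ into martingale differences. The difference attached to $P_1\subset P$ has mean zero on $P_1$ and is bounded by $b_{P_1}w_{P_1}$. Hence
\[
\beta_w(P)w(P)\le C\sum_{P_1\subset P}\Big(\frac{\ell(P_1)}{\ell(P)}\Big)^\alpha b_{P_1}w(P_1).
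\]
By the Cauchy inequality the same bound holds with $\beta_w$ and $b_{P_1}$ squared. Together with \eqref{Buck}, this shows that $S_R=\sum_{P\subset R}\beta_w(P)^2\one_P$ satisfies $\int_RS_Rw\le Cw(R)$.

It remains to remove the weight. Choose $T$ so that $w(\{S_R>T\})<w(R)/2$ for all $R$. By \eqref{W}, $|\{S_R>T\}|\le(1-\eta)|R|$ for some $\eta>0$. Let $P_j$ be the maximal cubes for which the sum of $\beta_w^2$ over $P_j$ and its ancestors in $R$ exceeds $T$. Then $\sum|P_j|\le(1-\eta)|R|$ and
\[
\int_RS_R\le T|R|+\sum_j\int_{P_j}S_{P_j}.
\]
Apply this with the sums truncated at a smallest side, and take the supremum of $\fint_RS_R$ over $R$. It follows that $\fint_RS_R\le T/\eta$.
\end{proof}

For a cylinder $Q$ of radius $r$, let $\widehat Q$ be the first cube, in a fixed enumeration, that contains $5Q$ and has side at most $Cr$. We set
\[
\beta(Q)=\beta(\widehat Q),\qquad A_Q=A_{\widehat Q},\qquad \cL_Q=\partial_t+A_Q:D^2 .
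\]

\section{\bf Approximation by equations with constant coefficients}\label{S4}

The two lemmas of this section are stated for $Q=Q(0,1)$ and will be used after rescaling. We normalize $W$ so that $W_{\widehat Q}=1$, and write $\beta=\beta(Q)$.

\begin{lemma}\label{app}
Let $u$ be a bounded solution of $\cL u=0$ in $Q$. There is $v\in C^{1,2}(Q)$ such that $\inf u\le v\le\sup u$ and
\begin{equation}\label{app0}
\|u-v\|_{L^1(Q/2)}+\|\cL_Qv\|_{L^1(Q/2)}\le C\beta\osc_Qu ,
\end{equation}
where $C$ depends only on $d$ and $\mu$.
\end{lemma}

\begin{proof}
We may assume that $\osc u=1$ and $|u|\le1$. To avoid a boundary layer we use a singular potential. Let $\zeta=(1-t^2)(1-|x|^2)$ and $m=n_0+1$. Since $|\cL\zeta^{-m}|\le C\zeta^{-m-2}$, we can fix $N=N(d,\mu)$ so that the potential $\mathcal V=N\zeta^{-2}$ satisfies
\begin{equation}\label{bar}
(\mathcal V-\cL)\zeta^{-m}\ge\zeta^{-m-2}.
\end{equation}
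For $z\in Q$, let $Q_z=Q(z,\zeta(z)/100)$. Then $2Q_z\subset Q$ and $\zeta\approx\zeta(z)$ on $2Q_z$.

Solve $(\mathcal V-\cL_Q)v=\mathcal Vu$ in $\lambda Q$, with $v=u$ on the parabolic boundary, and let $\lambda\uparrow1$ along a subsequence. This gives a solution $v$ in $Q$ with $\inf u\le v\le\sup u$. The H\"older estimate for $u$ and the Schauder estimates for $v$ yield
\begin{equation}\label{Sch}
\zeta(z)^2|D^2v(z)|+\zeta(z)^{2+\alpha}[D^2v]_{\alpha,Q_z/2}\le C .
\end{equation}
Moreover,
\[
(\mathcal V-\cL)(u-v)=(A-A_Q):D^2v .
\]
Let $G$ be the increasing limit of the Green operators of $\mathcal V-\cL$ in $\lambda Q$. By \eqref{bar}, $G\zeta^{-m-2}\le\zeta^{-m}$. Since $u-v$ is bounded and $\zeta^{-m}$ tends to infinity at $\partial Q$, comparison with small multiples of $\zeta^{-m}$ shows that
\begin{equation}\label{rep}
u-v=G\big[(A-A_Q):D^2v\big].
\end{equation}

Let $f\in C_0^\infty(\frac34Q)$ with $|f|\le1$, and define $k$ by $kW=G^*(fW)$. Then $\widetilde{\cL}k=\mathcal Vk-f$, and
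\[
\int_Q|k|W\zeta^{-m-2}\le\int_Q|f|W\zeta^{-m}\le C .
\]
We apply Lemma \ref{sup} on $Q_z$. Since $W(Q_z)\ge c\zeta(z)^{n_0}$, and $f=0$ on $Q_z$ when $\zeta(z)$ is small, we get
\[
|k(z)|+\zeta(z)^\alpha[k]_{\alpha,Q_z/2}\le C\zeta(z)^3 .
\]
In view of \eqref{Sch}, the function $kD^2v$, extended by zero, has $C^\alpha$ seminorm at most $C$. It follows from \eqref{rep} and \eqref{weak} that
\[
\Big|\int_Qf(u-v)W\Big|=\Big|\int_Q(A-A_Q)W:(kD^2v)\Big|\le C\beta .
\]
Thus $\int_{3Q/4}|u-v|W\le C\beta$.

Finally, let $\varphi$ be $|u-v|$ times a cut-off function that is supported in $\frac34Q$ and equals $1$ on $Q/2$. Then $[\varphi]_\alpha\le C$, and \eqref{weak} gives $\int\varphi\le\int\varphi W+C\beta\le C\beta$. Since $\cL_Qv=\mathcal V(v-u)$, both terms in \eqref{app0} are estimated.
\end{proof}

\begin{lemma}\label{log}
Let $U$ be a positive solution of $\cL U=0$ in $Q$. Put $g=\log U$, $h=\osc_Qg$ and $h_0=\osc_{Q/8}g$, and suppose that $h\le T$. Let $\varphi\in C_0^\infty(Q/2)$ satisfy $\varphi\ge0$ and $|\varphi|+|\partial_t\varphi|+|D^2\varphi|\le1$. Then
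\begin{equation}\label{log0}
\int g\,\cL_Q^*\varphi\le-c_T\,h_0^2\inf_{Q/4}\varphi+C_T\,\beta h ,
\end{equation}
where $c_T>0$ and $C_T$ depend only on $d$, $\mu$ and $T$.
\end{lemma}

\begin{proof}
All constants in this proof may depend on $T$. Assume $\sup U=1$, so that $e^{-T}\le U\le1$ and $\osc U\le h$. Let $v$ be given by Lemma \ref{app}. Then $\|g-\log v\|_{L^1(Q/2)}\le C\beta h$, and
\[
\cL_Q\log v=v^{-1}\cL_Qv-v^{-2}A_Q\nabla v\cdot\nabla v .
\]
Hence
\begin{equation}\label{log1}
\int g\,\cL_Q^*\varphi\le-c\int\varphi|\nabla v|^2+C\beta h .
\end{equation}
The parabolic Poincar\'e inequality provides a constant $v_0$ with
\[
\|v-v_0\|_{L^1(Q/4)}\le C\|\nabla v\|_{L^1(Q/4)}+C\|\cL_Qv\|_{L^1(Q/4)} .
\]
By Lemma \ref{sup} for $U-v_0$ and \eqref{app0},
\[
h_0\le C\|U-v_0\|_{L^1(Q/4)}\le C\|\nabla v\|_{L^2(Q/4)}+C\beta h .
\]
We insert this into \eqref{log1} and use $\beta^2h^2\le C\beta h$.
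\end{proof}

\section{\bf A logarithmic estimate at the boundary}\label{S5}

Fix $a\in(0,1/100]$. In this section constants depend on $d$, $\mu$ and $a$. Let $\psi:\R^{d-1}\to\R$ satisfy $\|\nabla\psi\|_\infty\le1/a$, and let $H$ be a number with $2a\le H-\psi(x')\le2$ for $|x'|\le2a$. Put
\[
V=\{|x'|<2a,\ \psi(x')<x_d<H\},\qquad \Sigma=[1,2]\times\{|x'|\le a\},
\]
and let $z_0$ be the point with $t=0$, $x'=0$ and $x_d=H-a$. If $d=1$, the variable $x'$ is absent.

For $z$ above the graph of $\psi$, define
\[
y=x_d-\psi(x'),\quad r(z)=\frac{ay}{200},\quad Q(z)=Q(z,r(z)),\quad d\nu=\frac{dt\,dx}{y},
\]
and $\beta(z)=\beta(Q(z))$. The distance from $x$ to the graph is at least $100\,r(z)$.

We use the regularized height $\delta(x)$ of Dahlberg, Kenig and Stein (see \cite{KP}). It is defined by $x_d=N\delta+(\psi*\phi_\delta)(x')$, with $\phi$ a mollifier and $N$ large, and it satisfies $\delta\approx y$, $\partial_d\delta\approx1$ and $|D^j\delta|\le C_jy^{1-j}$. By Plancherel's theorem, $\gamma=y|D^2\delta|+y^2|D^3\delta|$ has $\int\gamma^2d\nu\le C$ over any region of bounded diameter.

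Let $\theta=\theta_1(t,x')\theta_2(\delta)$, where $0\le\theta_j\le1$ are smooth. We take $\theta_1=1$ on $\Sigma$, with support in $[\frac34,\frac94]\times\{|x'|\le\frac54a\}$. We take $\theta_2=1$ on $[0,y_0]$ and $\theta_2=0$ on $[2y_0,\infty)$. Let $\mathcal R$ be the set of $z$ such that $5Q(z)$ meets $\operatorname{supp}\theta$. Fix $y_0>0$ so small that, for $z\in\mathcal R$,
\[
20Q(z)\subset(\tfrac12,3)\times\big(V\cap\{|x'|<\tfrac32a,\ y<a\}\big).
\]
Finally, set $\mathcal B=\int_{\mathcal R}\beta^2d\nu$. We will prove the following.

\begin{thm}\label{ent}
Let $U\in C(\R\times\overline V)$ be a solution of $\cL U=0$ in $\R\times V$, with $U\ge1$ and $U(z_0)\le2$. Then
\[
\int_\Sigma\log U(t,x',\psi(x'))\,dt\,dx'\le C(1+\mathcal B).
\]
\end{thm}

Let $g=\log U$, $h(z)=\osc_{Q(z)}g$ and $h_0(z)=\osc_{Q(z)/8}g$. A Harnack chain starting at $z_0$ shows that
\begin{equation}\label{apr}
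0\le g\le C(1+|\log y(z)|)\quad\text{on }10Q(z),\ z\in\mathcal R .
\end{equation}
By continuity, $h<1$ near the graph. In particular,
\[
J(T)=\int_{\{h>T\}}\theta h\,d\nu
\]
is finite for $T\ge1$.

\begin{lemma}\label{big}
There is $T_0\ge1$ with the following property. Let
\[
\Gamma_0=\int_{\{h\le T_0,\ h_0\ge1\}}\theta h_0^2\,d\nu .
\]
Then $J(T_0)\le\Gamma_0+C$. Moreover, for every $\eta>0$ there is $T\ge T_0$ such that $J(T)\le\eta\Gamma_0+C_\eta$. The numbers $T_0$, $T$, $C$ and $C_\eta$ do not depend on $U$.
\end{lemma}

\begin{proof}
We use the coordinates $(t,x',y)$, in which $d\nu=dt\,dx'\,dy/y$. Let $0<\lambda\le1/100$. The {\it children} of $z=(t,x',y)$ are the points $w=(t',x',\lambda y)$ with $|t'-t|\le r^2/256$, where $r=r(z)$. Let $\mathcal A_\lambda F(z)$ be the average of $F$ over the children of $z$. Note that $\int\mathcal A_\lambda F\,d\nu=\int F\,d\nu$.

Let $z\in\operatorname{supp}\theta$ and $\tilde g(u)=g(u,x',\lambda y)$. The points $(t\pm r^2/80,x',y)$ lie in $Q(z)/8$. Applying \eqref{Har} along the vertical segment, we obtain, for $|u-t|\le r^2/200$,
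\[
g(t+r^2/80,x',y)-C_\lambda\le\tilde g(u)\le g(t-r^2/80,x',y)+C_\lambda .
\]
So the oscillation of $\tilde g$ over this interval is at most $h_0(z)+C_\lambda$. For a child $w$ we have $r(w)=\lambda r$, and \eqref{Har} gives
\[
h(w)\le\tilde g(t'-2\lambda^2r^2)-\tilde g(t'+2\lambda^2r^2)+C .
\]
It follows that $h(w)\le h_0(z)+C_\lambda$. When we integrate in $t'$, the difference cancels except on two intervals of length $4\lambda^2r^2$. Therefore
\[
\mathcal A_\lambda h(z)\le512\lambda^2h_0(z)+C_\lambda .
\]
If some child has $h(w)>T$, then $h_0(z)>T-C_\lambda$. Hence there is $T_\lambda\ge1$ such that, for $T\ge T_\lambda$,
\begin{equation}\label{child}
\mathcal A_\lambda\big(h\one_{\{h>T\}}\big)\le600\lambda^2h_0\one_{\{h_0\ge1\}}\quad\text{on }\operatorname{supp}\theta .
\end{equation}

For any $z$ and any child $w$ of $z$, we have $\theta(w)\le\theta(z)+C_\lambda y(w)$. By \eqref{apr}, $\int_{\operatorname{supp}\theta}yh\,d\nu\le C$. Thus \eqref{child} gives
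\[
J(T)=\int\mathcal A_\lambda\big(\theta h\one_{\{h>T\}}\big)d\nu
\le600\lambda^2\int_{\{h_0\ge1\}}\theta h_0\,d\nu+C_\lambda .
\]
Put $T_0=T_{1/100}$. The last integral is at most $\Gamma_0+J(T_0)$. The choice $\lambda=1/100$, $T=T_0$ proves the first assertion. Taking $\lambda$ small then proves the second.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ent}]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\Theta=\theta\chi(\delta/\e)$. We take $\e$ so small that $h<1$ at the points of $\mathcal R$ with $y\le C\e$.

By a {\it scaled derivative} on $Q(z)$ we mean a product of factors $r\partial_{x_i}$ and $r^2\partial_t$, where $r=r(z)$. Let $\xi(z)$ be the supremum over $5Q(z)$ of the scaled derivatives of $\Theta$ of orders one and two. Then $|\Theta-\Theta(z)|\le C\xi(z)$ on $5Q(z)$. Also, $\xi=0$ outside $\mathcal R$, and $\xi\le C(y+\one_{\{y\approx\e\}})$. By \eqref{apr},
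\begin{equation}\label{xi}
\int\xi(1+h)\,d\nu\le C .
\end{equation}

{\it Step 1: a test function.} Fix $\eta^0\in C_0^\infty(Q(0,1/2))$ with $0\le\eta^0\le1$ and $\eta^0=1$ on $Q(0,1/4)$. Let $\phi_w$ be $\eta^0$ rescaled to $Q(w,c\delta(w))$, where $c\delta\le r$, and define
\[
\bar A(w)=\frac{\int AW\phi_w}{\int W\phi_w},\qquad \bar{\cL}=\partial_t+\bar A:D^2 .
\]
The matrix $\bar A$ satisfies \eqref{ell}. For $w\in Q(z)$ we have $\bar A(w)-A_{Q(z)}=\int(A-A_{Q(z)})W\phi_w/\int W\phi_w$. By \eqref{weak} and doubling, this difference and its scaled derivatives up to order two are bounded by $C\beta(z)$.

Let $b=(\bar A\nabla\delta\cdot\nabla\delta)^{-1}$ and $\Phi=\Theta\,b\,\delta\,\partial_d\delta$. The vector $Y=b\,\partial_d\delta\,\bar A\nabla\delta-e_d$ is orthogonal to $\nabla\delta$. Hence $Y=S\nabla\delta$, where $S$ is the skew-symmetric matrix
\[
S=\frac{Y\otimes\nabla\delta-\nabla\delta\otimes Y}{|\nabla\delta|^2}.
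\]
Since $\partial_i\partial_j(\Theta\delta S_{ij})=0$, we have $\operatorname{div}(\Theta Y)=-\partial_i\big(\delta\,\partial_j(\Theta S_{ij})\big)$. Since $\delta$ does not depend on $t$,
\[
\partial_t\Phi=\partial_d\big(\tfrac12\delta^2\partial_t(\Theta b)\big)-\partial_t\big(\tfrac12\delta^2\partial_d(\Theta b)\big).
\]
It follows that
\begin{equation}\label{id}
\bar{\cL}^*\Phi=\partial_d\Theta+\partial_tF_0+\operatorname{div}F,
\end{equation}
where $F_0=\frac12\delta^2\partial_d(\Theta b)$ and
\[
F_i=\delta\,\partial_j\big(\Theta(b\,\partial_d\delta\,\bar A_{ij}-S_{ij})\big)-\tfrac12\delta^2\partial_t(\Theta b)\,(e_d)_i .
\]
Observe that $b$ and $S$ are smooth functions of $\bar A$ and $\nabla\delta$. So on $Q(z)$ the functions $F$ and $F_0/r$, and their scaled derivatives of order one, are bounded by
\begin{equation}\label{Fb}
C\Theta(z)(\beta(z)+\gamma)+C\xi(z).
\end{equation}

{\it Step 2: localization.} Let $\eta^0_z$ be $\eta^0$ rescaled to $Q(z)$, and let $\eta_z=\eta^0_z/\int\eta^0_{z'}\,d\nu(z')$. Then $\int\eta_z\,d\nu(z)=1$. Moreover $\eta_z\approx r^{-d-1}$ on $Q(z)/4$, and $\eta_z$ and its scaled derivatives are $O(r^{-d-1})$. By \eqref{id},
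\begin{equation}\label{dec}
\int g\,\partial_d\Theta=\int I(z)\,d\nu(z),
\end{equation}
where
\[
I(z)=\int g\,\big\{\bar{\cL}^*(\eta_z\Phi)-\partial_t(\eta_zF_0)-\operatorname{div}(\eta_zF)\big\}.
\]
Each of the three terms in braces has integral zero, so $g$ may be replaced by $g-g(z)$. This gives
\begin{equation}\label{triv}
|I(z)|\le C(\Theta(z)+\xi(z))\,h(z).
\end{equation}

Let $\bar\gamma(z)$ be the $L^2$ average of $\gamma$ over $Q(z)$. By Fubini's theorem, $\int_{\mathcal R}\bar\gamma^2d\nu\le C$. By \eqref{Fb}, the last two terms of $I(z)$ are bounded by $C\{\Theta(\beta+\bar\gamma)+\xi\}h$. The same bound holds for the error made in replacing $\bar{\cL}$ by $\cL_{Q(z)}$ in the first term. The function $r^d\eta_z\Phi$ and its scaled derivatives up to order two are bounded by $C(\Theta(z)+\xi(z))$, and this function is at least $c\Theta(z)-C\xi(z)$ on $Q(z)/4$. Thus Lemma \ref{log} shows that, if $h(z)\le T$,
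\begin{equation}\label{good}
I(z)\le-c_T\Theta h_0^2+C_T\big\{\Theta(\beta+\bar\gamma)+\xi\big\}h .
\end{equation}

{\it Step 3: absorption.} Let $\Gamma=\int_{\{h\le T_0\}}\Theta h_0^2\,d\nu$. This is finite, and $\Gamma\ge\Gamma_0$ by the choice of $\e$. We claim that
\begin{equation}\label{sq}
\int\Theta\min(h,1)^2d\nu\le C(\Gamma+1).
\end{equation}
To see this, cover $Q(z)$ by a bounded number of cylinders of radius $r/100$ centered in $Q(z)$. Each of them lies in $Q(w)/8$ for every one of its points $w$. Since $Q(z)$ is connected,
\[
\min(h(z),1)^2\le C\fint_{2Q(z)}\min(h_0,1)^2 .
\]
By Fubini's theorem and \eqref{xi}, the left-hand side of \eqref{sq} is at most
\[
C\int(\Theta+\xi)\min(h_0,1)^2d\nu\le C\big(\Gamma+J(T_0)+1\big).
\]
The claim follows from Lemma \ref{big}.

Let $T\ge T_0$. In \eqref{dec} we use \eqref{good} with $T_0$ where $h\le T_0$, \eqref{good} with $T$ where $T_0<h\le T$, and \eqref{triv} where $h>T$. By \eqref{xi}, \eqref{sq} and the Cauchy inequality,
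\[
\int g\,\partial_d\Theta\le-c\,\Gamma+CJ(T)+C_T(1+\mathcal B)^{1/2}(1+\Gamma)^{1/2},
\]
where $c$ and $C$ do not depend on $T$. By Lemma \ref{big} we can fix $T$ so that $CJ(T)\le(c/2)\Gamma+C'$. We conclude that
\begin{equation}\label{fin}
\int g\,\partial_d\Theta\le C(1+\mathcal B).
\end{equation}

The term of $\partial_d\Theta$ in which $\theta_2$ is differentiated contributes at least $-C$, by \eqref{apr}. On each vertical line, $\partial_d[\chi(\delta/\e)]$ is a probability density that concentrates at the graph as $\e\to0$. So the other term converges to $\int\theta_1\,g(t,x',\psi(x'))\,dt\,dx'$. Since $g\ge0$, the theorem follows from \eqref{fin}.
\end{proof}

Let $\omega_V$ be the exit distribution from $\R\times V$ with pole $z_0$. For a compact set $S\subset\Sigma$, let $\widetilde S$ be its lift to the graph of $\psi$. Let $u$ be the bounded solution with continuous boundary data $f$, where $\one_{\widetilde S}\le f\le1$ and $f>0$. Apply Theorem \ref{ent} to $U=1+u/u(z_0)$, and let $f$ decrease to $\one_{\widetilde S}$. If $|S|>0$, this gives
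\begin{equation}\label{low}
\omega_V(\widetilde S)\ge\exp\big\{-C(1+\mathcal B)/|S|\big\}.
\end{equation}

\section{\bf Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S6}

We return to measurable coefficients. Let $A_n$ be the smooth matrices that define the $\cL$-diffusion.

\begin{lemma}\label{key}
There is $c_0=c_0(d,\mu,\kappa)>0$ with the following property. Let $z=(t,x)$ and $\overline B(x,r)\subset D$. If $E$ is a Borel set with $|Q(z,2r)\setminus E|\le c_0r^{d+2}$, then $\Lambda^z(E)\ge c_0r$.
\end{lemma}

\begin{proof}
We may assume that $r=1$, $t=0$ and $\rho(x)=0$. By \eqref{slope} and a rigid motion, we may also assume that $x=\ell e_d$ with $\kappa\le\ell\le1$, and that $\rho(0)\ge\kappa$. Let $a=\kappa/100$ and $H=\ell+a$.

We first fit Lipschitz domains inside the sets $\{\rho<s\}$. For $|x'|\le2a$ and $0\le x_d\le H$, define
\[
\tilde\rho(x',x_d)=\max_{x_d\le u\le H}\big\{\rho(x',u)+a(u-x_d)\big\}.
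\]
Then $\tilde\rho\ge\rho$, $|\nabla_{x'}\tilde\rho|\le1$ and $-2\le\partial_d\tilde\rho\le-a$. Also, $\tilde\rho\le4a$ for $x_d\ge H-2a$, and $\tilde\rho\ge98a$ for $x_d=0$. For $s\in I=[25a,50a]$, the set $\{\tilde\rho=s\}$ is therefore the graph of a function $\psi_s$ with $0<\psi_s<H-2a$ and $|\nabla\psi_s|\le1/a$. The domain $V_s$ above this graph is of the type considered in Section \ref{S5}, with pole $z$, and $\rho<s$ in $V_s$.

Let $S_s$ be the set of $(t,x')\in\Sigma$ such that the point $(t,x',\psi_s(x'))$ belongs to $E$ and $\rho(x',\psi_s(x'))=s$. If $X$ leaves $V_s$ at such a point, it does so at time $\tau_s$. Hence
\begin{equation}\label{sub}
\omega_s^z(E)\ge\omega_{V_s}(\widetilde S_s).
\end{equation}
Where $\tilde\rho>\rho$, the function $\tilde\rho+ax_d$ is locally constant in $x_d$. So for each $x'$, the set of $s\in I$ with $\rho(x',\psi_s(x'))\ne s$ has measure at most $aH\le2a$. Since $|\partial_d\tilde\rho|\le2$, it follows that
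\[
\int_I|S_s|\,ds\ge23a|\Sigma|-2|Q(z,2)\setminus E|\ge21a|\Sigma|,
\]
provided that $c_0\le a|\Sigma|$. Thus $|S_s|\ge|\Sigma|/2$ for a set of $s$ of measure at least $17a$.

Next, we average the Carleson sums over $s$. Consider the coefficients $A_n$ and the domain $V_s$. If $P=\widehat{Q(w)}$ for some $w\in\mathcal R$, then $P$ lies in a fixed bounded region and within distance $C\ell(P)$ of $\R\times\{\tilde\rho=s\}$. The set of such $w$ has $\nu$-measure at most $C\ell(P)^{d+1}$. Hence
\[
\mathcal B\le\mathcal B_n(s):=C\sum_P\beta(P)^2\ell(P)^{d+1},
\]
where the sum is over all cubes with these two properties. As $\tilde\rho$ is Lipschitz, a given $P$ occurs only for $s$ in an interval of length $C\ell(P)$. By Lemma \ref{Car},
\[
\int_I\mathcal B_n(s)\,ds\le C\sum_P\beta(P)^2|P|\le C .
\]
By Fatou's lemma, $\liminf_n\mathcal B_n(s)\le C/a$ outside a set of measure $a$.

We have found a set of $s\in I$, of measure at least $16a$, for which both bounds hold. For such $s$, choose a compact set $S\subset S_s$ with $|S|\ge|\Sigma|/4$. Apply \eqref{low} to $A_n$. Since $\widetilde S$ is compact, weak convergence gives $\omega_{V_s}(\widetilde S)\ge c$ for the $\cL$-diffusion. Integrating \eqref{sub} in $s$ completes the proof.
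\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Write $\Lambda=\Lambda^{z_0}$ and $\omega_s=\omega_s^{z_0}$. Let $Q$ be a cylinder of radius $r$ with $3Q\subset\R\times D$, and let $E$ be a Borel set with $|3Q\setminus E|\le c_0r^{d+2}$. For $z\in Q$ we have $Q(z,2r)\subset3Q$, so $\Lambda^z(E)\ge c_0r$ by Lemma \ref{key}. The strong Markov property at $\tau_s$ gives
\begin{equation}\label{Mar}
\Lambda(E)\ge\int_Q\Lambda^z(E)\,d\omega_s(z)\ge c_0r\,\omega_s(Q)\quad\text{for every }s>\rho(x_0).
\end{equation}
Since $\omega_s(Q)=0$ unless $s$ lies in an interval of length $2r$, we obtain
\begin{equation}\label{cmp}
\Lambda(Q)\le2r\quad\text{and}\quad\Lambda(Q)\le C\Lambda(E).
\end{equation}

Let $K$ be the density of the absolutely continuous part of $\Lambda$, and let $N_0$ be a null set that carries the singular part. With $E=3Q\setminus N_0$, \eqref{cmp} gives $\Lambda(Q)\le C\int_{3Q}K$. We integrate this against a nonnegative test function of the center of $Q$ and let $r\to0$. It follows that $\Lambda\le CK\,dz$ in $\R\times D$, so there is no singular part.

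Now take
\[
E=\Big\{z\in3Q\setminus N_0:\ K(z)^{1/2}\le L\fint_{3Q}K^{1/2}\Big\}.
\]
By Chebyshev's inequality this set is admissible when $L$ is large. Thus
\[
\fint_QK\le C\left(\fint_{3Q}K^{1/2}\right)^2 .
\]
Gehring's lemma for parabolic cylinders (see \cite{GS}) says that a nonnegative $L^2_{\rm loc}$ function, here $K^{1/2}$, that satisfies such an inequality on all cylinders has $L^{2p}$ averages on $Q$ bounded by its $L^2$ averages on $2Q$, for some $p>1$. This is the first inequality in \eqref{RH}. The second holds because $\Lambda(2Q)\le4r$. Estimate \eqref{Kry} follows from \eqref{Lam}, \eqref{RH} and H\"older's inequality.

By \eqref{slope}, $|\nabla\rho|\ge\kappa$ a.e.\ in $D$. For $f\in C_0(\R\times D)$ and bounded Borel $\varphi$, the coarea formula gives
\[
\int\varphi(s)\int f\,d\omega_s\,ds=\int\varphi(\rho)fK\,dz=\int\varphi(s)\int fK|\nabla\rho|^{-1}d\sigma_s\,ds .
\]
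Letting $f$ run over a countable dense family, we find that $d\omega_s=K|\nabla\rho|^{-1}d\sigma_s$ for a.e.\ $s>\rho(x_0)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Theorem \ref{T2}, it remains to show that $K>0$ $\sigma_s$-a.e.\ on $\operatorname{supp}\omega_s\cap(\R\times D)$, for a.e.\ $s$. Let $E=\{K=0\}\cap(\R\times D)$, so that $\Lambda(E)=0$. Let $w$ be a point of density of $E$ with respect to cylinders. For small $r$ we may apply \eqref{Mar} with $Q=Q(w,r)$. This shows that $w\notin\operatorname{supp}\omega_s$ for every $s$. The points of $E$ that are not points of density form a null set. By the coarea formula, this set has $\sigma_s$-measure zero for a.e.\ $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $m=(1+\|\nabla\psi\|_\infty^2)^{1/2}$ and $\rho=(\psi(x')-x_d)/m$. Then \eqref{slope} holds in $\R^d$ with $\kappa=1/m$, and $\{\rho<s\}=\Omega-sme_d$. Let $z_s=(t_0,x_0-sme_d)$. Let $\mathcal N(s)$ be the integral over $Q(z_s,Nr)$ of the $p$-th power of the density of $\omega_s^{z_s}$, with the value $\infty$ if there is no density there. By stationarity, $\mathbb E\,\mathcal N(s)$ does not depend on $s$.

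Let $z'=(t_0-r^2,x_0)$, and let $K$ be the density of $\Lambda^{z'}$. For $0<s<r/(2m)$, Harnack's inequality gives $\omega_s^{z_s}\le C\omega_s^{z'}$. By Theorem \ref{T2} and the coarea formula,
\[
\int_0^{r/(2m)}\mathcal N(s)\,ds\le C\int_{Q(z_0,(N+1)r)}K^p\le C_Nr^{d+2-(d+1)p}.
\]
Taking expectations gives \eqref{ann}. Since $N$ is arbitrary, the density exists almost surely.
\end{proof}

\section{\bf Proof of Theorem \ref{T4}}\label{S7}

It suffices to treat $d=1$, as we may take $\operatorname{diag}(A,1,\dots,1)$ in general. Let $\e_j=\e/\sqrt j$. For integers $n_1<n_2<\cdots$ to be chosen, put
\[
b_j(t)=1+\e_j\cos n_jt,\qquad\varphi_j(t)=\cos n_jt-\e_j/2 .
\]
Let $\chi_j(x)$ be smooth cut-off functions, with $\chi_j=1$ on a neighborhood of $Z$ of some radius $d_j>0$ and $\operatorname{supp}\chi_{j+1}\subset\{\chi_j=1\}$. Define $A_0=1$ and $A_j=(1-\chi_j)A_{j-1}+\chi_jb_j$. For $i\ge j$ we have $A_i=A_j$ outside $\operatorname{supp}\chi_{j+1}$, and $|A_i-1|\le\e_j$ on that set. So $A_j$ converges uniformly to a continuous $A$ with $|A-1|\le\e$, and
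\begin{equation}\label{lay}
A=b_j\quad\text{for }x\in\{\chi_j=1\}\setminus\operatorname{supp}\chi_{j+1}.
\end{equation}
We claim that the parameters can be chosen so that
\begin{equation}\label{orth}
|\mathbb E\,\varphi_i(\tau_s)\varphi_j(\tau_s)|\le2^{-j}\quad\text{for all }i<j\text{ and }s\in Z .
\end{equation}

Let $\Psi_j(u,y)$ be the bounded solution, periodic in $u$, of
\[
\partial_u\Psi_j+(1+\e_j\cos u)\,\partial_y^2\Psi_j=0\ \text{ for }y>0,\qquad\Psi_j(u,0)=\cos u-\e_j/2 .
\]
In the variable $u+\e_j\sin u$ the equation has constant coefficients and the data have mean zero. By Fourier series, $|\Psi_j|+|\partial_y^2\Psi_j|\le Ce^{-cy}$. Put
\[
w(t,x)=\varphi_i(t)\,\Psi_j\big(n_jt,\sqrt{n_j}\,(s-x)\big).
\]
Then $w(t,s)=\varphi_i(t)\varphi_j(t)$. By \eqref{lay}, for $x<s$,
\[
|\cL w|\le Ce^{-c\sqrt{n_j}(s-x)}\big\{n_i+n_j\one_{\{s-x\ge d_j\}}+n_j\one_{\operatorname{supp}\chi_{j+1}}\big\}.
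\]
Since $X$ is a time-changed Brownian motion with $d\langle X\rangle\ge dt$, the time $\tau_s$ is finite, and $\mathbb E\int_0^{\tau_s}f(X_t)\,dt\le2\int_{-\infty}^s(s-x)f(x)\,dx$ for $f\ge0$. By It\^o's formula, the left-hand side of \eqref{orth} is at most
\[
Ce^{-c\sqrt{n_j}\min Z}+C\,\frac{n_i}{n_j}+Cn_j\int_{d_j}^\infty ye^{-c\sqrt{n_j}\,y}dy+Cn_j|\operatorname{supp}\chi_{j+1}| .
\]
Given $\chi_j$, we choose $n_j$ so large that the first three terms are small. We then choose $\chi_{j+1}$ with support of small measure, which is possible because $Z$ is a compact null set. This proves \eqref{orth}.

Finally, let $Y_n=\sum_{j\le n}\e_j\varphi_j\big/\sum_{j\le n}\e_j^2$, and note that $\sum\e_j^2=\infty$. By \eqref{orth}, $\mathbb E\,Y_n(\tau_s)^2\to0$ for $s\in Z$. On the other hand, $Y_n\to-1/2$ in $L^2(0,2\pi)$, by the orthogonality of the cosines. Along a subsequence, $Y_n(\tau_s)\to0$ almost surely and $Y_n(t)\to-1/2$ for a.e.\ $t$. Hence the law of $\tau_s$ is singular. \qed

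\end{document}
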